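\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\oPic}{\overline{\operatorname{Pic}}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}^{\bullet}}
\newcommand{\End}{\operatorname{End}^{\bullet}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\eps}{\varepsilon}

\title[Invertible complexes of Soergel bimodules]{Invertible complexes of Soergel bimodules for free products of Coxeter groups}
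\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Picard group of the Hecke category, taken modulo shifts, sends free products of Coxeter groups to free products of groups. We deduce that every invertible complex of Soergel bimodules is a shifted Rouquier complex for all universal Coxeter groups, and more generally for all right-angled Coxeter groups whose commutation graph has no induced path or cycle on four vertices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, and put $k=\mathbb R$. By a \emph{realization} we mean a finite-dimensional $k$-vector space $\h$ with linearly independent families $\{\alpha_s^\vee\}\subset\h$ and $\{\alpha_s\}\subset\h^*$ such that $\alpha_t(\alpha_s^\vee)=-2\cos(\pi/m_{st})$. Let $R=\operatorname{Sym}(\h^*)$, with $\h^*$ in degree 2. The category $\cS$ of Soergel bimodules is generated by the graded $R$-bimodules
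\[B_s=R\otimes_{R^s}R\,(1),\qquad s\in S,\]
under tensor products, sums, summands and grading shifts. The \emph{Hecke category} is the monoidal category $\cH=K^b(\cS)$. We write $\Pic(W,\h)$ for its group of isomorphism classes of invertible objects.

In this paper we compute $\Pic(W,\h)$ for a class of Coxeter groups which contains the infinite dihedral group and the universal Coxeter groups of every rank. We know of no earlier computation of this group for any infinite $W$.

\subsection*{Rouquier complexes}
The shifts $\one[i](j)$ of the unit object form a central subgroup $\Z^2\subset\Pic(W,\h)$, and we denote the quotient by $\oPic(W,\h)$. Rouquier \cite{Ro} showed that the complexes
\[\Delta_s=[B_s\to R(1)],\qquad \nabla_s=[R(-1)\to B_s],\]
with $B_s$ in cohomological degree 0, are mutually inverse and satisfy the braid relations. Their tensor products are called Rouquier complexes. They define a homomorphism from the Artin group
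\[\rho\colon\Br(W)\longrightarrow\oPic(W,\h).\]
One expects this construction to account for every invertible object exactly once.

\begin{conj}\label{conj}
The homomorphism $\rho$ is an isomorphism.
\end{conj}

Injectivity is essentially Rouquier's faithfulness conjecture. Faithfulness follows from work of Khovanov and Seidel \cite{KS} in type $A$, and of Brav and Thomas \cite{BT} in types $ADE$. Jensen \cite{Je} proved it for all finite $W$, and Licata \cite{Li} proved the corresponding statement for free groups acting on complexes over zigzag algebras.

Surjectivity is a question of a different kind, since one starts from a complex about which nothing is known except that it has an inverse. The closest results determine the autoequivalences of particular categories with a braid group action, as in the work of Rouquier and Zimmermann \cite{RZ} and of Ishii and Uehara \cite{IU}. Monoidal autoequivalences of the additive Hecke category were studied by Elias \cite{El}, and conjugation by Rouquier complexes by Elias and Hogancamp \cite{EH}.

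\subsection*{Main results}
Our first theorem makes no assumption on the two factors.

\begin{thm}\label{free}
Suppose that $S=S_1\sqcup S_2$ with $m_{st}=\infty$ for all $s\in S_1$ and $t\in S_2$, so that $W=W_1*W_2$. Then the natural map
\[\oPic(W_1,\h)*\oPic(W_2,\h)\longrightarrow\oPic(W,\h)\]
is an isomorphism.
\end{thm}

Conjecture \ref{conj} is thereby reduced to Coxeter systems with no such splitting. The second theorem removes a central generator, again with no assumption on the remaining factor.

\begin{thm}\label{central}
Suppose that $s\in S$ commutes with all the other generators, so that $W=W'\times\langle s\rangle$, and put $\h'=\ker\alpha_s$. Then
\[\oPic(W,\h)\cong\oPic(W',\h')\times\Z,\]
where the second factor is generated by $\Delta_s$.
\end{thm}

Recall that $W$ is \emph{right-angled} if $m_{st}\in\{2,\infty\}$ for $s\neq t$, and \emph{universal} if $m_{st}=\infty$ for $s\ne t$. The commutation graph has vertex set $S$ and an edge for each pair with $m_{st}=2$.

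\begin{thm}\label{main}
Conjecture \ref{conj} holds for every right-angled Coxeter group whose commutation graph has no induced path or cycle on four vertices. In particular, if $W$ is universal of rank $n$, then $\Pic(W,\h)$ is the product of $\Z^2$ with the free group on the $n$ complexes $\Delta_s$.
\end{thm}

The proof of Theorem \ref{free} goes as follows. A complex $F$ has a finite support in $W$, and its \emph{width} is the largest number of syllables in an element of the support. The part of $F$ of maximal width has a last tensor factor $X$, which lives in the Hecke category of $W_1$ or $W_2$. When $F$ is invertible, the cancellation in $F\otimes F^\vee\cong\one$ forces $X\otimes X^\vee$ to be a complex of copies of $R$. The object $X$ need not be invertible, but we show that it is built from shifts of a single invertible object $U$. Replacing $F$ by $F\otimes U^{-1}$ then lowers the width.

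\begin{remarks}
\begin{itemize}
\item[(a)] We do not prove Conjecture \ref{conj} in general. Our results do not apply to non-abelian finite groups, or to a product of two infinite dihedral groups. The width argument uses that nonzero complexes of graded free $R$-modules have nonzero tensor product. The corresponding statement fails in the Hecke category of a non-trivial parabolic subgroup, and for this reason we cannot treat general amalgams.

\item[(b)] Leading-term arguments for units in free products of rings go back to Cohn \cite{Co} and Bergman \cite{Be}. When the factors have zero-divisors there are extra units, and indeed the analogue of Theorem \ref{free} for the Hecke algebra is false. If $m_{st}=\infty$, and $b_s$, $\delta_t$ denote the Kazhdan--Lusztig and standard generators, then
\[1+(b_s-v-v^{-1})\,\delta_t\,b_s\]
is a unit. At $v=1$ it involves five elements of $W$, so for universal $W$ Theorem \ref{main} shows that it is not the class of an invertible complex.
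\end{itemize}
\end{remarks}

\section{Preliminaries}

In this section $W$ is arbitrary. We usually write $XY$ for $X\otimes_RY$. The word \emph{shift} refers to any of the functors $[i](j)$. Thick subcategories are required to be closed under all shifts, and angle brackets denote the thick subcategory generated by a collection of objects.

\subsection*{Soergel bimodules}
A realization is the sum of one of minimal dimension and a trivial representation, and so is reflection faithful by \cite[Proposition 2.1]{So}. We use the following standard facts from \cite{So,EW,EMTW}.

\begin{itemize}
\item[(S1)] The category $\cS$ is Krull--Schmidt, with indecomposable objects $B_w(j)$ for $w\in W$ and $j\in\Z$. The summands of $B_{s_1}\cdots B_{s_n}$ are indexed by products of subwords of $s_1\cdots s_n$. If this is a reduced word for $w$, then $B_w$ occurs exactly once.
\item[(S2)] The graded space of morphisms between two Soergel bimodules is free of finite rank, both as a left and as a right $R$-module.
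\item[(S3)] Every object has a two-sided dual, and $B_w^\vee\cong B_{w^{-1}}$.
\item[(S4)] If $w\neq1$ and $B\in\cS$, then no shift of $R$ is a summand of $B_wB$ or of $BB_w$.
\end{itemize}

For $X,Y\in\cH$, let $\cHom(X,Y)$ be the complex of morphisms of all internal degrees, and let $\Hom(X,Y)$ be its bigraded cohomology. Unless we say otherwise, $R$ acts on these from the left. By (S3) there is an $R$-linear isomorphism
\begin{equation}\label{adj}
\cHom(X,Y)\cong\cHom(\one,YX^\vee).
\end{equation}
The inverse of an invertible object is its dual.

For $I\subset S$ we write $\cH_I\subset\cH$ for the Hecke category of $(W_I,\h)$. Thus $\cH_\emptyset=\langle\one\rangle$ consists of the bounded complexes of graded free $R$-modules of finite rank. Each such complex is homotopy equivalent to one whose differential vanishes modulo the graded maximal ideal $\m\subset R$. It is therefore zero as soon as its reduction modulo $\m$ is acyclic. We refer to this as Nakayama's lemma. It implies that
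\begin{equation}\label{domain}
V,V'\in\cH_\emptyset\text{ nonzero}\quad\Longrightarrow\quad VV'\neq0.
\end{equation}

\subsection*{Reduction}
Let $\bar\cS$ be the category obtained from $\cS$ by applying $k\otimes_R-$ to all graded morphism spaces. Like $\cS$, it is Krull--Schmidt, and so is $K^b(\bar\cS)$. We write $\bar X$ for the image of $X\in\cH$, so that
\[\cHom(\bar X,\bar Y)=k\otimes_R\cHom(X,Y).\]
By Nakayama's lemma, $\bar X=0$ implies $X=0$. If $U$ is invertible then $\End(U)=R$, and hence $\End(\bar U)=k$.

Consider the ideal of morphisms in $\cS$ generated by $\m\subset\End(R)$ and the identity maps of the $B_w$ with $w\neq1$. By (S4) it is a two-sided tensor ideal, and the quotient is the category of finite-dimensional graded vector spaces. We obtain a monoidal functor $\eps$ with
\[\eps(R)=k,\qquad\eps(B_w)=0\quad(w\neq1),\]
which factors through $\bar\cS$. Its extension to complexes splits the inclusion $\Z^2\subset\Pic(W,\h)$, so that
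\begin{equation}\label{split}
\Pic(W,\h)\cong\Z^2\times\oPic(W,\h).
\end{equation}

\subsection*{Supports}
A \emph{lower set} is a subset $E\subset W$ which is closed downwards in the Bruhat order. For such a set put $\cH[E]=\langle B_w:w\in E\rangle$. The product of two lower sets is a lower set, and (S1) and (S3) give
\[\cH[E]\otimes\cH[E']\subset\cH[EE'],\qquad\cH[E]^\vee=\cH[E^{-1}].\]

Let $\Delta_w$ and $\nabla_w$ be the products of the $\Delta_s$, respectively the $\nabla_s$, along a reduced word for $w$. By (S1), each of the families $\{\Delta_w\}_{w\in E}$ and $\{\nabla_w\}_{w\in E}$ generates $\cH[E]$. Libedinsky and Williamson \cite{LW} proved that
\begin{equation}\label{LW}
\Hom(\Delta_x,\nabla_y)=0\qquad\text{for }x\neq y.
\end{equation}
The identity of $B_s$ defines a map $\Delta_s\to\nabla_s$ with cone in $\cH_\emptyset$. Taking products gives a map $c_w\colon\Delta_w\to\nabla_w$ with cone in $\langle\Delta_y:y<w\rangle$. It follows from \eqref{LW} that $\Hom(\Delta_w,\nabla_w)$ is the free $R$-module on $c_w$.

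Define the \emph{support} of $X\in\cH$ to be the finite set
\[\supp X=\{w\in W:\Hom(\Delta_w,X)\neq0\}.\]
It is empty only if $X=0$.

\begin{lemma}\label{support}
Let $X\in\cH$.
\begin{itemize}
\item[(a)] For any subset $E\subset W$, we have $\supp X\subset E$ if and only if $X\in\langle\nabla_w:w\in E\rangle$.
\item[(b)] The inclusion $\cH_I\subset\cH$ has a right adjoint $\pi_I$, which commutes with left and right multiplication by objects of $\cH_I$.
\item[(c)] If $V\in\cH_\emptyset$ is nonzero, then $X$, $VX$ and $XV$ have the same support.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $w$ is minimal in $\supp X$. Then $c_w$ induces an isomorphism $\Hom(\nabla_w,X)\cong\Hom(\Delta_w,X)$. Hence the cone of the evaluation map
\[\cHom(\nabla_w,X)\otimes_R\nabla_w\longrightarrow X\]
has support $\supp X\setminus\{w\}$. Induction gives one implication in (a), and the other is \eqref{LW}.

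Since $W_I$ is a lower set, we can start this process by removing all elements of $W_I$ from the support. The result is a triangle $X'\to X\to X''$ with $X'\in\cH_I$ and $\Hom(\cH_I,X'')=0$. This gives the adjoint in (b). As $\cH_I$ is closed under duals, its right orthogonal is preserved by multiplication by $\cH_I$ on either side, which gives the rest of (b).

For (c), note that $\cHom(\Delta_w,VX)=V\otimes_R\cHom(\Delta_w,X)$ and apply \eqref{domain}. The case of $XV$ is the same, using the right action of $R$.
\end{proof}

\subsection*{Coefficients}
Fix $I\subset S$. If $p$ is the shortest element of $pW_I$, and $q$ is the shortest element of $W_Iq$, we define objects of $\cH_I$ by
\[X^p=\pi_I(\Delta_p^{-1}X),\qquad{}^qY=\pi_I(Y\Delta_q^{-1}).\]
For $u\in W_I$ we have $\Hom(\Delta_u,X^p)=\Hom(\Delta_{pu},X)$, so that
\begin{equation}\label{coeff}
\supp X^p=\{u\in W_I:pu\in\supp X\}.
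\end{equation}
Moreover $(XA)^p=X^pA$ for $A\in\cH_I$. The mirror statements hold for ${}^qY$.

\begin{lemma}\label{leading}
Let $E\ni p$ and $E'\ni q$ be lower sets with $EW_I=E$ and $W_IE'=E'$. Take $u\in W_I$ such that $z=puq$ has length $\ell(p)+\ell(u)+\ell(q)$. Assume that for $x\in E$ and $y\in E'$,
\[z\in\supp(\nabla_x\nabla_y)\quad\Longrightarrow\quad x\in pW_I\text{ and }y\in W_Iq.\]
Then for all $X\in\cH[E]$ and $Y\in\cH[E']$,
\[\Hom(\Delta_z,XY)\cong\Hom(\Delta_u,X^p\otimes{}^qY).\]
\end{lemma}

\begin{proof}
Let $X'$ and $Y'$ be the cones of the counits
\[\Delta_pX^p\longrightarrow X,\qquad{}^qY\,\Delta_q\longrightarrow Y.\]
Then $X'\in\cH[E]$ and $(X')^p=0$, so $\supp X'\subset E\setminus pW_I$. Likewise $\supp Y'\subset E'\setminus W_Iq$. By the assumption and Lemma \ref{support}(a), the functor $\Hom(\Delta_z,-)$ kills $X'Y$ and $\Delta_pX^pY'$. Therefore
\[\Hom(\Delta_z,XY)\cong\Hom(\Delta_p\Delta_u\Delta_q,\ \Delta_pX^p\otimes{}^qY\,\Delta_q),\]
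and we can cancel the invertible objects $\Delta_p$ and $\Delta_q$.
\end{proof}

\section{Recognizing invertible objects}

\subsection*{A criterion}
The following result holds for every Coxeter system. It supplies the invertible objects which we will use to lower the width.

\begin{prop}\label{criterion}
Suppose that $X\in\cH$ is nonzero and $XX^\vee\in\cH_\emptyset$. Then $X\cong VU$ with $V\in\cH_\emptyset$ and $U$ invertible.
\end{prop}

\begin{proof}
We first find the reduction of $U$. For $Z\in\cH_\emptyset$ the functor $\eps$ induces a quasi-isomorphism $k\otimes_R\cHom(\one,Z)\to\eps(Z)$. Take $Z=XX^\vee$. Since $\eps$ is monoidal it is compatible with \eqref{adj}, and so it induces an isomorphism of bigraded algebras
\[\End(\bar X)\cong\End(\eps X).\]
The left side is nonzero, and the right side is the algebra of all endomorphisms of a finite-dimensional bigraded vector space. A system of homogeneous matrix units now shows that $\bar X$ is a direct sum of shifts of one object $U_0\in K^b(\bar\cS)$, with $\End(U_0)=k$.

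Next we lift $U_0$ to $\cH$. Its terms are Soergel bimodules. Let $\mathcal E$ be the bigraded endomorphism algebra of their sum, and choose a lift $d\in\mathcal E$ of the differential, of internal degree 0. Suppose that $d^2\in\m^n\mathcal E$, as is the case for $n=1$. Since $[d,d^2]=0$, the image of $d^2$ in
\[(\m^n/\m^{n+1})\otimes_k\cHom(U_0,U_0)\]
is a cocycle of cohomological degree 2, and hence a coboundary. So we can change $d$ by an element of $\m^n\mathcal E$ to arrange that $d^2\in\m^{n+1}\mathcal E$. For large $n$ there are no nonzero elements of internal degree 0 in $\m^n\mathcal E$. After finitely many steps we therefore obtain a complex $U\in\cH$ with $\bar U=U_0$. By Nakayama's lemma $\End(U)=R$.

Put $V=\cHom(U,X)\in\cH_\emptyset$. The evaluation map $VU\to X$ becomes an isomorphism after reduction, and so is an isomorphism. It remains to show that $U$ is invertible.

Since $VUU^\vee V^\vee\in\cH_\emptyset$, Lemma \ref{support}(c) gives $UU^\vee\in\cH_\emptyset$. By \eqref{adj}, the module $\Hom(\one,UU^\vee)$ is freely generated by the coevaluation map. Hence this map is an isomorphism. It is the unit of the adjunction between $U^\vee\otimes-$ and $U\otimes-$, so the first of these functors is fully faithful. In particular $\End(U^\vee U)=R$, and $U^\vee U$ is indecomposable.

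Finally, $\eps(U)$ has one-dimensional cohomology. The coevaluation and evaluation maps
\[\one\longrightarrow U^\vee U\longrightarrow\one\]
provided by (S3) therefore become isomorphisms under $\eps$. Their composite is a scalar, which must then be nonzero. Thus $\one$ is a summand of $U^\vee U$, and $U^\vee U\cong\one$.
\end{proof}

\subsection*{Rank one}
Suppose that $S=\{s\}$. Let $\mu\colon B_s\to R(1)$ and $\iota\colon R(-1)\to B_s$ be the differentials of $\Delta_s$ and $\nabla_s$. The graded morphism spaces between $R$ and $B_s$ have $R$-bases given by the identity maps, $\mu$, $\iota$ and $\iota\mu$, and we have $\mu\iota=\alpha_s$. It follows that $k\otimes_R-$ identifies $\bar\cS$ with the category of finite-dimensional graded modules over
\[\Lambda=k[x]/(x^2),\qquad\deg x=2.\]
Here $x$ is the right action of $\alpha_s$. We have $\bar R=k$ and $\bar B_s=\Lambda(1)$.

\begin{prop}\label{rankone}
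If $S=\{s\}$, then $\oPic(W,\h)$ is infinite cyclic, generated by $\Delta_s$.
\end{prop}

The proof uses the standard device of mapping the top piece of an object to its bottom piece to produce a forbidden self-map, as in \cite{IU} and \cite[Section 3]{BB}.

\begin{proof}
Let $U$ be an invertible complex. We may assume that it is minimal, meaning that no component of the differential between indecomposable summands is an isomorphism. Then $\eps(U)$ has zero differential, so exactly one summand of $U$ is a shift of $R$. We use induction on the number $N$ of summands which are shifts of $B_s$. If $N=0$ then $U$ is a shift of $\one$, so assume $N\geq1$.

Let $U^a$ and $U^b$ be the lowest and highest nonzero terms. Suppose that both contain a shift of $B_s$. Multiplication by $x$ between these two summands gives a map $\bar U^b\to\bar U^a$. Its composite with any non-invertible map of indecomposable $\Lambda$-modules is zero, so it is a cocycle in $\cHom(\bar U,\bar U)$. It is not a coboundary, because this complex vanishes in degrees below $a-b$. It is also nilpotent. This contradicts $\End(\bar U)=k$.

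Hence $U^a$ or $U^b$ is a shift of $R$. Suppose it is $U^b$. Since $\bar U$ is indecomposable, some component of $U^{b-1}\to U^b$ has nonzero reduction, and so is a nonzero scalar multiple of $\mu$. This gives a termwise split subcomplex of $U$ which is a shift of $\Delta_s$, and the quotient consists of $N-1$ shifts of $B_s$. Now
\[\Delta_s\nabla_s\cong\one,\qquad B_s\nabla_s\cong B_s(1).\]
Thus $U\nabla_s$ is an iterated cone of one shift of $R$ and $N-1$ shifts of $B_s$, and the induction hypothesis applies to it. If instead $U^a$ is a shift of $R$, then $U$ has a shift of $\nabla_s$ as a quotient, and we multiply by $\Delta_s$.

To see that $\Delta_s$ has infinite order, suppose that $\Delta_s^n\cong\one[i](j)$. Applying $\eps$ gives $i=-n$, while multiplying by $B_s$ gives $i=0$.
\end{proof}

\section{Lowering the width}\label{sec:width}

In this section $W=W_1*W_2$ is as in Theorem \ref{free}. We write $\cH_i=\cH_{S_i}$, and $\{i,j\}=\{1,2\}$.

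\subsection*{The width}
Each $w\in W$ is uniquely a product of non-trivial elements taken alternately from $W_1$ and $W_2$. These are its \emph{syllables}, and we write $|w|$ for their number. The Coxeter length of $w$ is the sum of the lengths of its syllables. Put
\[L_n=\{w:|w|\leq n\},\qquad E_n^i=\underbrace{\cdots W_iW_jW_i}_{n\text{ factors}}.\]
For $n\geq1$, the set $E_n^i$ consists of $L_{n-1}$ and the elements with $n$ syllables which end in $W_i$. Both $E_n^i$ and $L_n=E_n^1\cup E_n^2$ are lower sets.

The \emph{width} of a nonzero object $X$ is the least $n$ such that $X\in\cH[L_n]$. Equivalently, it is the maximum of $|w|$ for $w\in\supp X$. An object and its dual have the same width.

\begin{lemma}\label{concat}
Let $X\in\cH[L_m]$ and $Y\in\cH[L_n]$. Suppose that $p\in\supp X$ and $q\in\supp Y$ satisfy $|pq|=m+n$. Then $pq\in\supp(XY)$.
\end{lemma}

\begin{proof}
Take $x\in L_m$ and $y\in L_n$. If $x$ ends in the factor in which $y$ begins, then $\nabla_x\nabla_y\in\cH[L_{m+n-1}]$. Otherwise $\nabla_x\nabla_y=\nabla_{xy}$. So $pq\in\supp(\nabla_x\nabla_y)$ only if $(x,y)=(p,q)$. Lemma \ref{leading} with $I=\emptyset$ now gives
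\[\Hom(\Delta_{pq},XY)\cong\Hom(\one,X^p\otimes{}^qY),\]
and this is nonzero by \eqref{domain} and \eqref{coeff}.
\end{proof}

\begin{lemma}\label{oneend}
If $F$ is invertible of width $n\geq1$, then $F\in\cH[E_n^i]$ for some $i$.
\end{lemma}

\begin{proof}
Suppose not. Since $F\notin\cH[E_n^2]$, its support contains an element $p$ with $n$ syllables ending in $W_1$. Since $F^\vee\notin\cH[(E_n^1)^{-1}]$, the support of $F^\vee$ contains an element $q$ with $n$ syllables beginning in $W_2$. By Lemma \ref{concat} we have $pq\in\supp(FF^\vee)=\{1\}$, which is absurd.
\end{proof}

\subsection*{The last factor}
Fix $i$ and $n\geq2$, and take coefficients with respect to $I=S_i$. Let $P$ be the set of elements with $n-1$ syllables which end in $W_j$. Then
\[E_n^i=E_{n-1}^i\sqcup\bigsqcup_{p\in P}pW_i.\]
For $X\in\cH[E_n^i]$ and $Y\in\cH[(E_n^i)^{-1}]$ we define objects of $\cH_i$ by
\[X^\tp=\bigoplus_{p\in P}X^p,\qquad{}^\tp Y=\bigoplus_{q\in P^{-1}}{}^qY.\]
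Only finitely many summands are nonzero. The thick subcategories generated by these objects have a description which is compatible with duality.

\begin{lemma}\label{intrinsic}
Let $X\in\cH[E_n^i]$, and let $\cT\subset\cH_i$ be a thick subcategory. Then $X^\tp\in\cT$ if and only if
\begin{equation}\label{gen}
X\in\big\langle\cH[E_{n-1}^i],\ \cH[E_{n-1}^j]\otimes\cT\big\rangle.
\end{equation}
Consequently, ${}^\tp(X^\vee)$ and $(X^\tp)^\vee$ generate the same thick subcategory.
\end{lemma}

\begin{proof}
Let $p\in P$. The coset $pW_i$ is disjoint from $E_{n-1}^i$, and meets $E_{n-1}^j$ only in $p$. By \eqref{coeff} we have $Z^p=0$ for $Z\in\cH[E_{n-1}^i]$, and $Z^p\in\cH_\emptyset$ for $Z\in\cH[E_{n-1}^j]$. In the second case $(ZT)^p=Z^pT\in\cT$ for all $T\in\cT$. Thus \eqref{gen} implies $X^\tp\in\cT$.

Conversely, suppose that $X^\tp\in\cT$. We use induction on the number of elements of $P$ lying weakly below some $p\in P$ with $X^p\neq0$. If there are none, then $X\in\cH[E_{n-1}^i]$. Otherwise choose $p\in P$ maximal with $X^p\neq0$, and consider the triangle
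\[\Delta_pX^p\longrightarrow X\longrightarrow X'.\]
Its first term lies in the right side of \eqref{gen}, so $(X')^\tp\in\cT$. We have $(X')^p=0$. For $p'\in P$ the coefficient $(\Delta_pX^p)^{p'}=(\Delta_p)^{p'}X^p$ vanishes unless $p'\leq p$. Hence the induction hypothesis applies to $X'$, and \eqref{gen} follows.

Exchanging left and right gives the same description of $\langle{}^\tp Y\rangle$. Duality takes condition \eqref{gen} for $(X,\cT)$ to its mirror image for $(X^\vee,\cT^\vee)$, which proves the last statement.
\end{proof}

\begin{lemma}\label{cancel}
Let $X\in\cH[E_n^i]$ and $Y\in\cH[(E_n^i)^{-1}]$. If $XY\in\cH[L_{2n-2}]$, then $X^\tp\otimes{}^\tp Y\in\cH_\emptyset$.
\end{lemma}

\begin{proof}
Take $p\in P$, $q\in P^{-1}$ and $1\neq u\in W_i$. Then $z=puq$ has $2n-1$ syllables. We check the assumption of Lemma \ref{leading}. Let $x\in E_n^i$ and $y\in(E_n^i)^{-1}$, and let $p'$ and $q'$ be the shortest elements of $xW_i$ and $W_iy$. Each has at most $n-1$ syllables, and
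\[\nabla_x\nabla_y\in\langle\nabla_{p'}\nabla_v\nabla_{q'}:v\in W_i\rangle.\]
The generator with $v=1$ lies in $\cH[L_{2n-2}]$. For $v\neq1$ the generator is $\nabla_{p'vq'}$, and comparing syllables shows that $p'vq'=z$ only if $p'=p$ and $q'=q$. So Lemma \ref{leading} applies, and
\[\Hom(\Delta_u,X^p\otimes{}^qY)\cong\Hom(\Delta_z,XY)=0.\]
Hence $X^p\otimes{}^qY$ is supported in $\{1\}$.
\end{proof}

We can now carry out the inductive step.

\begin{prop}\label{lower}
Let $F$ be invertible of width $n\geq2$. Then there is an invertible object $U$ of $\cH_1$ or $\cH_2$ such that $FU^{-1}$ has width at most $n-1$.
\end{prop}

\begin{proof}
By Lemma \ref{oneend} we have $F\in\cH[E_n^i]$ for some $i$. The object $X=F^\tp\in\cH_i$ is nonzero because $F$ has width $n$. Applying Lemma \ref{cancel} to $FF^\vee\cong\one$ gives $X\otimes{}^\tp(F^\vee)\in\cH_\emptyset$. By the last statement of Lemma \ref{intrinsic}, it follows that $XX^\vee\in\cH_\emptyset$.

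Proposition \ref{criterion}, applied to $W_i$, gives an invertible $U\in\cH_i$ with $X\in\langle U\rangle$. So \eqref{gen} holds for $F$ with $\cT=\langle U\rangle$. Right multiplication by $U^{-1}$ preserves $\cH[E_{n-1}^i]$, and we conclude that
\[FU^{-1}\in\big\langle\cH[E_{n-1}^i],\ \cH[E_{n-1}^j]\big\rangle=\cH[L_{n-1}].\qedhere\]
\end{proof}

\section{Removing a central generator}\label{sec:central}

Now let $W=W'\times\langle s\rangle$ be as in Theorem \ref{central}. Then $\h=\h'\oplus k\alpha_s^\vee$, where $\h'$ is a realization of $W'$. Let $\cS'$ and $\cS_s$ be the categories of Soergel bimodules for the two summands, and put $\cH'=K^b(\cS')$.

Every object of $\cS$ is a sum of external products $B\boxtimes B'$ with $B\in\cS'$ and $B'\in\cS_s$, and the graded morphism spaces between such products are tensor products over $k$. We view $\cH'$ inside $\cH$ by means of the functor $-\boxtimes\one$. Its objects commute with $\Delta_s$. Applying $\eps$ in the second variable gives a monoidal left inverse
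\[\eps_s\colon\cH\longrightarrow\cH'.\]

\begin{prop}\label{kernel}
If $F\in\cH$ is invertible and $\eps_s(F)\cong\one$, then $F\in\cH_{\{s\}}$.
\end{prop}

\begin{proof}
Recall that $\bar\cS_s$ is the category of finite-dimensional graded $\Lambda$-modules. So we can regard $\bar F$ as a complex $G\in K^b(\bar\cS')$ together with a chain endomorphism $x$ of internal degree 2 satisfying $x^2=0$.

We claim that $\End(G)=k$. The reduction of $FB_s$ is $G\boxtimes\Lambda(1)$, so up to a grading shift
\[k\otimes_R\cHom(FB_s,F)\cong\cHom(G\boxtimes\Lambda,\bar F)\cong\cHom(G,G).\]
As $F$ is invertible, $\Hom(FB_s,F)\cong\Hom(B_s,\one)$. This isomorphism is linear up to a graded automorphism of $R$, since the left and right actions both identify $R$ with $\End(F)$. Thus $\Hom(FB_s,F)$ is a free left $R$-module of rank one, and the claim follows.

Using the claim we construct elements $f_n\in\cHom(G,G)$, of cohomological degree $-n$ and internal degree $2n$, such that
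\begin{equation}\label{homotopies}
f_0=\operatorname{id},\qquad[d,f_n]=xf_{n-1}\quad(n\geq1).
\end{equation}
Indeed, given $f_0,\dots,f_{n-1}$, the element $xf_{n-1}$ is a cocycle because $x^2=0$. It has positive internal degree, and so it is a coboundary.

Fix $1\neq w\in W'$, regard $\Delta_w$ as an object of $\cH'$, and consider
\[C=\cHom(\bar\Delta_w,G).\]
Through $x$, this is a bounded complex of graded $\Lambda$-modules. Choose a $\Lambda$-linear homotopy equivalence $g\colon C\to M$ with $M$ minimal. Since $\eps_s(F)\cong\one$, the complex $\eps(C)$ is homotopy equivalent to $\cHom(\bar\Delta_w,\bar\one)$, which is acyclic by \eqref{LW}. Hence no term of $M$ has a summand $k$. Thus $M=\Lambda\otimes_kM_0$, with differential $x\otimes\delta$ for some linear map $\delta\colon M_0\to M_0$.

Let $c\in C$ be a cocycle, and let $m_n\in M_0$ be the class of $g(f_nc)$ modulo $x$. Equation \eqref{homotopies} gives $d(f_nc)=xf_{n-1}c$, and therefore
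\[\delta(m_n)=m_{n-1}\qquad(n\geq1).\]
Since $M$ is bounded, $m_n=0$ for large $n$, and it follows that $m_0=0$. So every cohomology class of $M$ has a representative in $xM$. All coboundaries lie in $xM$ as well, so every cocycle does. But if $M$ were nonzero, a free generator of its highest term would be a cocycle outside $xM$. Hence $M=0$.

We have shown that $C$ is contractible as a complex of $\Lambda$-modules. For any $N\in K^b(\bar\cS_s)$ the complex
\[\cHom(\bar\Delta_w\boxtimes N,\bar F)=\cHom_\Lambda(N,C)\]
is then acyclic. Taking $N=k$ and $N=\bar\Delta_s$ and applying Nakayama's lemma, we find that neither $w$ nor $ws$ lies in $\supp F$. Therefore $\supp F\subset\{1,s\}$.
\end{proof}

\section{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{free}]
By Proposition \ref{lower}, any invertible object can be brought to width at most 1 by multiplying it by invertible objects of $\cH_1$ and $\cH_2$. By Lemma \ref{oneend} it then lies in some $\cH_i$, and so does its inverse. This proves surjectivity.

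An invertible object of $\cH_\emptyset$ is a shift of $\one$, since its minimal complex has total rank one. So a non-trivial element of the free product is represented by an object $U_1\cdots U_n$, where $n\geq1$ and the $U_r$ have width 1 and lie alternately in $\cH_1$ and $\cH_2$. Choose $1\neq w_r\in\supp U_r$. By Lemma \ref{concat} and induction,
\[w_1\cdots w_n\in\supp(U_1\cdots U_n).\]
Hence this object is not a shift of $\one$, which proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
Since $\Delta_s$ commutes with $\cH'$, the assignment $(U,n)\mapsto U\Delta_s^n$ is a homomorphism $\oPic(W',\h')\times\Z\to\oPic(W,\h)$. If $F$ is invertible, then $\eps_s(F)^{-1}F$ lies in $\cH_{\{s\}}$ by Proposition \ref{kernel}. By Proposition \ref{rankone} it is a shift of a power of $\Delta_s$. So the homomorphism is surjective.

Suppose that $U\Delta_s^n$ is a shift of $\one$. Since $\eps_s(\Delta_s)$ is a shift of $\one$, applying $\eps_s$ shows that $U$ is one too. Proposition \ref{rankone} then gives $n=0$.
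\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $|S|$, for all realizations at once. The case $S=\emptyset$ is clear. The hypothesis on the commutation graph passes to induced subgraphs.

If the graph is disconnected, then $W=W_1*W_2$ with both factors of smaller rank, and $\Br(W)=\Br(W_1)*\Br(W_2)$. The result follows from Theorem \ref{free}.

If the graph is connected, then a vertex $s$ of maximal degree is adjacent to all the others. This is a classical observation of Wolk \cite{Wo}, and we recall the reason. Otherwise there is a path $s,t,u$ with $u\neq s$ not adjacent to $s$. As the degree of $t$ is at most that of $s$, there is a neighbour $r\neq t$ of $s$ which is not adjacent to $t$. The vertices $r,s,t,u$ then induce a path or a cycle, contrary to the hypothesis. So $W=W'\times\langle s\rangle$ and $\Br(W)=\Br(W')\times\Z$, and the result follows from Theorem \ref{central}.

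When $W$ is universal, the graph has no edges and $\Br(W)$ is free on $S$. The description of $\Pic(W,\h)$ then follows from \eqref{split}.
\end{proof}

\begin{thebibliography}{EMTW}

\bibitem[BB]{BB} A.~Bayer and T.~Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. \textbf{166} (2017).

\bibitem[Be]{Be} G.~M.~Bergman, \emph{Modules over coproducts of rings}, Trans. Amer. Math. Soc. \textbf{200} (1974).

\bibitem[BT]{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351} (2011).

\bibitem[Co]{Co} P.~M.~Cohn, \emph{On the free product of associative rings. II. The case of (skew) fields}, Math. Z. \textbf{73} (1960).

\bibitem[El]{El} B.~Elias, \emph{The Hecke category is bigraded}, arXiv:2305.08278.

\bibitem[EH]{EH} B.~Elias and M.~Hogancamp, \emph{Drinfeld centralizers and Rouquier complexes}, arXiv:2412.20633.

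\bibitem[EMTW]{EMTW} B.~Elias, S.~Makisumi, U.~Thiel and G.~Williamson, \emph{Introduction to Soergel bimodules}, RSME Springer Series \textbf{5}, Springer, 2020.

\bibitem[EW]{EW} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014).

\bibitem[IU]{IU} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. \textbf{71} (2005).

\bibitem[Je]{Je} L.~T.~Jensen, \emph{The 2-braid group and Garside normal form}, Math. Z. \textbf{286} (2017).

\bibitem[KS]{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem[LW]{LW} N.~Libedinsky and G.~Williamson, \emph{Standard objects in 2-braid groups}, Proc. Lond. Math. Soc. \textbf{109} (2014).

\bibitem[Li]{Li} A.~Licata, \emph{On the 2-linearity of the free group}, Contemp. Math. \textbf{684}, Amer. Math. Soc., 2017.

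\bibitem[Ro]{Ro} R.~Rouquier, \emph{Categorification of the braid groups}, arXiv:math/0409593.

\bibitem[RZ]{RZ} R.~Rouquier and A.~Zimmermann, \emph{Picard groups for derived module categories}, Proc. London Math. Soc. \textbf{87} (2003).

\bibitem[So]{So} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu \textbf{6} (2007).

\bibitem[Wo]{Wo} E.~S.~Wolk, \emph{A note on ``The comparability graph of a tree''}, Proc. Amer. Math. Soc. \textbf{16} (1965).

\end{thebibliography}

\end{document}
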